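\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{On the probabilistic lemma for the Kohayakawa--Kreuter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohayakawa--Kreuter conjecture, now a theorem, locates the threshold for
asymmetric Ramsey properties of the random graph $G_{n,p}$. Its proof relies on
a probabilistic lemma, due to Kuperwasser, Samotij, and Wigderson and to
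Bowtell, Hancock, and Hyde, which reduces the $0$-statement to a deterministic
coloring problem. We give a short proof of this lemma for arbitrary finite
families of graphs. We show that if a minimal Ramsey graph has a subgraph that
is too dense to appear in $G_{n,p}$, then it has such a subgraph of bounded
tree-width. A single union bound then finishes the proof.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Symmetric Ramsey thresholds}

Throughout, a \emph{family} is a finite, non-empty set of graphs, each with at
least one edge. A graph $G$ is \emph{Ramsey} for a tuple $(\cH_1,\dots,\cH_r)$
of families if, however its edges are colored with $1,\dots,r$, some color
class $i$ contains a member of $\cH_i$. We identify a graph $H$ with the family
$\{H\}$.

Whether the binomial random graph $G_{n,p}$ has such a property is governed by
density parameters. Let $v_J$ and $e_J$ count the vertices and edges of a graph
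$J$, and set\footnote{By convention, $m_2(K_2)\coloneqq 1/2$.}
\[
  m(G)\coloneqq\max_{J\subseteq G,\ v_J\geq1}\frac{e_J}{v_J},\qquad
  d_2(J)\coloneqq\frac{e_J-1}{v_J-2},\qquad
  m_2(H)\coloneqq\max_{J\subseteq H,\ v_J\geq3}d_2(J).
\]
R\"odl and Ruci\'nski \cite{RR93,RR95} proved that, if $H$ contains a cycle,
then the threshold for being Ramsey for $(H,\dots,H)$ is $n^{-1/m_2(H)}$. Their
lower bound has two halves. A \emph{deterministic lemma} shows that no graph
$G$ with $m(G)\leq m_2(H)$ is Ramsey, and a \emph{probabilistic lemma} shows
that such graphs are the only possible obstruction to coloring $G_{n,p}$.
Shorter proofs with the same two halves were found by Nenadov and Steger
\cite{NS} and by Kuperwasser and Samotij \cite{KS}.

\subsection{Asymmetric Ramsey thresholds}

For a family $\cH$, put $m_2(\cH)\coloneqq\min_{H\in\cH}m_2(H)$. When
$m_2(\cH)\geq m_2(\cL)>1$, define
\begin{gather*}
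  d_2(J,\cL)\coloneqq\frac{e_J}{v_J-2+1/m_2(\cL)},\\
  m_2(H,\cL)\coloneqq\max_{J\subseteq H,\ v_J\geq2}d_2(J,\cL),\qquad
  m_2(\cH,\cL)\coloneqq\min_{H\in\cH}m_2(H,\cL).
\end{gather*}
The next conjecture was made for single graphs by Kohayakawa and Kreuter
\cite{KK}, and extended to families by Kuperwasser, Samotij, and Wigderson
\cite{KSW}.

\begin{conjecture}\label{conj:KK}
If $r\geq2$, $m_2(\cH_1)\geq\dots\geq m_2(\cH_r)$, and $m_2(\cH_2)>1$, then for
some $c,C>0$,
\[
  \lim_{n\to\infty}\Pr\bigl(G_{n,p}\text{ is Ramsey for }(\cH_1,\dots,\cH_r)\bigr)=
  \begin{cases}
    1&\text{if }p\geq Cn^{-1/m_2(\cH_1,\cH_2)},\\
    0&\text{if }p\leq cn^{-1/m_2(\cH_1,\cH_2)}.
  \end{cases}
\]
\end{conjecture}

The two lines are called the \emph{$1$-statement} and the
\emph{$0$-statement}. The former is a theorem of Mousset, Nenadov, and Samotij
\cite{MNS}. The latter was first obtained for cycles \cite{KK}, for cliques
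\cite{MSSS}, for a clique and a cycle \cite{LMMS}, for most pairs of regular
graphs \cite{Hyde}, and when $m_2(\cH_1)=m_2(\cH_2)$ \cite{KS}.

The general case was opened up by a probabilistic lemma. Call a pair
$(\cH,\cL)$ with $m_2(\cH)\geq m_2(\cL)>1$ \emph{strictly balanced} if
\[
  d_2(F,\cL)<d_2(H,\cL)\qquad\text{and}\qquad d_2(J)<d_2(L)
\]
whenever $F\subsetneq H\in\cH$ and $J\subsetneq L\in\cL$ have at least three
vertices. The following is the main result of
\cite[Theorems~1.3 and~1.10]{KSW}. For single graphs, it was proved
independently by Bowtell, Hancock, and Hyde \cite{BHH}, who also treat
hypergraphs.

\begin{theorem}[Probabilistic lemma]\label{thm:main}
The $0$-statement of Conjecture~\ref{conj:KK} is equivalent to the assertion
that all strictly balanced pairs $(\cH,\cL)$ have the following property:
\begin{equation}\label{eq:D}\tag{D}
  m(G)>m_2(\cH,\cL)\quad\text{for every graph $G$ that is Ramsey for $(\cH,\cL)$.}
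\end{equation}
The equivalence also holds with both sides restricted to single graphs.
\end{theorem}

Property \eqref{eq:D} was verified for most pairs in \cite{BHH,KSW}. The
remaining cases were settled by Christoph, Martinsson, Steiner, and Wigderson
\cite{CMSW} for single graphs, and in a recent preprint of Yancey \cite{Yancey}
for families. Both of these papers use Theorem~\ref{thm:main} as a black box.

\subsection{The new proof}

We give a short proof of Theorem~\ref{thm:main}. It works pair by pair, and it
does not distinguish the case $m_2(\cH)=m_2(\cL)$, which is handled separately
in both \cite{BHH} and \cite{KSW}.

The closest earlier argument is that of \cite{KSW}, and we keep its basic
mechanism. A minimal Ramsey graph is explored by repeatedly adding either a
copy of a member of $\cH$, or a copy of a member of $\cL$ with members of $\cH$
attached to its new edges, and progress is measured by a linear potential. This
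mechanism goes back to Kreuter \cite{Kreuter} and Kohayakawa and Kreuter
\cite{KK}, and was developed in \cite{MSSS,LMMS,Hyde}. The monotonicity of the
potential, our Lemma~\ref{lem:step}, is a variant of \cite[Lemma~4.3]{KSW} and
\cite[Claims~6.2 and~6.3]{Hyde}. In proving it, we borrow from \cite{KSW} the
idea of grouping the attached copies according to shared edges. The
simplification comes from three changes.

\begin{enumerate}[label=(\arabic*)]
\item In \cite{KSW}, each attached copy is stripped of its edge of attachment
before the groups are estimated. This requires control of how copies intersect,
through the notion of a \emph{core}, and a delicate computation. We leave the
edge in place. The estimate then takes a few lines and holds however the copies
intersect, so cores are not needed.

\item The proofs in \cite{BHH,KSW} show that an exploration which never becomes
too dense can terminate only at a graph of bounded order. We bypass this step,
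and so do not obtain that by-product, by observing that the exploration may be
started from \emph{any} subgraph with an edge.

\item We count graphs of bounded tree-width instead of runs of the exploration.
We therefore need no ordering of the copies and no cutoff at $\log n$ vertices,
and we exclude one kind of subgraph from $G_{n,p}$ where \cite{KSW} excludes
three.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:outline} sketches the argument, Section~\ref{sec:prelim}
collects three elementary lemmas, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}.

\section{Proof outline}\label{sec:outline}

Let $\alpha=m_2(\cH,\cL)$ and $\lambda(F)=v_F-e_F/\alpha$. When
$p\leq cn^{-1/\alpha}$, the expected number of copies of $F$ in $G_{n,p}$ is at
most $c^{e_F}n^{\lambda(F)}$. Given \eqref{eq:D}, every minimal Ramsey graph $G$
has a subgraph with $\lambda<0$. There are too many graphs with $\lambda<0$ for
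a union bound, but the factor $c^{e_F}$ can pay for any class of graphs that
grows only exponentially, such as a class of bounded tree-width.

We show that any proper subgraph of $G$ with an edge can be enlarged by a piece
of bounded size, in such a way that either $\lambda$ drops, or $\lambda$ is
unchanged and the piece is glued along a single edge. We use this twice.
Growing from a subgraph with $\lambda<0$, we learn that $\lambda(G)<0$. Growing
from one edge, we must then reach a first subgraph $S$ with $\lambda(S)<0$.
Since $\lambda$ starts below $2$ and takes discrete values, it has dropped a
bounded number of times. So all but boundedly many pieces of $S$ were glued
along single edges, and $S$ has bounded tree-width.

\section{Preliminaries}\label{sec:prelim}

Unions and intersections of graphs are taken on both vertices and edges. In
particular, an intersection may have isolated vertices, and $P\cap U\cong K_2$
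means that $P$ and $U$ have exactly two common vertices, which are adjacent in
both graphs.

\subsection{Ramsey graphs and linked graphs}

An \emph{$\cH$-copy} in $G$ is a subgraph isomorphic to a member of $\cH$, and
likewise for $\cL$. A graph $P$ \emph{overlaps} a graph $U$ if the two share an
edge and $P\not\subseteq U$.

\begin{definition}\label{def:linked}
A graph $G$ is \emph{linked} (for the pair $(\cH,\cL)$) if
\begin{itemize}
\item every edge of $G$ lies in an $\cH$-copy in $G$, and
\item every $U\subsetneq G$ with at least one edge is overlapped by an
$\cH$-copy or an $\cL$-copy in $G$.
\end{itemize}
\end{definition}

Up to isolated vertices, every graph that supports a core in the sense of
\cite{KSW} is linked. The following standard observation is all that we need to
know about colorings.

\begin{lemma}\label{lem:linked}
Every inclusion-minimal Ramsey graph for $(\cH,\cL)$ is linked.
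\end{lemma}

\begin{proof}
Let $G$ be such a graph, and call a red/blue coloring \emph{good} if it has no
red $\cH$-copy and no blue $\cL$-copy. If an edge $e$ lay in no $\cH$-copy, we
could extend a good coloring of $G-e$ to $G$ by making $e$ red. If no copy
overlapped some $U\subsetneq G$ with an edge, then each copy would lie in $U$
or in $G-E(U)$. Good colorings of these two proper subgraphs would then combine
into a good coloring of $G$.
\end{proof}

\subsection{A numerical lemma}\label{sec:numerical}

Suppose that $m_2(\cH)\geq m_2(\cL)>1$, and write
\[
  \alpha\coloneqq m_2(\cH,\cL),\qquad \beta\coloneqq m_2(\cL),\qquad
  \lambda_x(F)\coloneqq v_F-\frac{e_F}{x},\qquad \lambda\coloneqq\lambda_\alpha.
\]
For a graph $J$ with at least three vertices,
\begin{equation}\label{eq:compare}
  d_2(J)\geq\beta\iff e_J\geq\beta(v_J-2)+1\iff d_2(J,\cL)\geq\beta,
\end{equation}
whereas $d_2(J,\cL)\leq\beta$ if $v_J=2$. Hence, for each $H\in\cH$, the maximum
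defining $m_2(H,\cL)$ is at least $\beta$ and is attained by a subgraph with at
least three vertices. In particular, $\alpha\geq\beta>1$. We now restate strict
balance in terms of the potentials.

\begin{lemma}\label{lem:numerical}
Let $(\cH,\cL)$ be strictly balanced.
\begin{enumerate}[label=(\alph*)]
\item\label{it:L} Let $L\in\cL$ and $b\coloneqq m_2(L)$. If $J\subsetneq L$ has
an edge, then $\lambda_b(L)=2-1/b\leq\lambda_b(J)$, with equality only if
$J\cong K_2$.
\item\label{it:H} Let $H\in\cH$. Then $\lambda(H)\leq2-1/\beta$. If
$F\subsetneq H$ has an edge, then $\lambda(H)\leq\lambda(F)$, with equality only
if $F\cong K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph with an edge is either $K_2$ or has at least three vertices. For
\ref{it:L}, we have $\lambda_b(K_2)=2-1/b$, while for $v_J\geq3$ the quantity
\[
  \lambda_b(J)-(2-1/b)=(v_J-2)\bigl(1-d_2(J)/b\bigr)
\]
vanishes if $J=L$ and is positive if $J\subsetneq L$.

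For \ref{it:H}, let $a\coloneqq m_2(H,\cL)=d_2(H,\cL)$. The quantity
\[
  \lambda_a(F)-(2-1/\beta)=(v_F-2+1/\beta)\bigl(1-d_2(F,\cL)/a\bigr)
\]
vanishes if $F=H$, is non-negative if $F\cong K_2$, and is positive if
$F\subsetneq H$ and $v_F\geq3$. This proves both claims with $\lambda_a$ in place
of $\lambda$. They carry over to $\lambda(F)=\lambda_a(F)-(1/\alpha-1/a)e_F$
because $a\geq\alpha$ and $e_F\leq e_H$.
\end{proof}

\subsection{Counting graphs of bounded tree-width}

A graph $S$ has \emph{tree-width less than $w$} if there are non-empty sets
$B_0,\dots,B_t\subseteq V(S)$ of size at most $w$, called \emph{bags}, such that
\begin{itemize}
\item every vertex and every edge of $S$ lies in some bag, and
\item each $B_i$ with $i\geq1$ has a \emph{parent} $B_j$, with $j<i$, that
contains $B_i\cap(B_0\cup\dots\cup B_{i-1})$.
\end{itemize}
The only fact that we use about this notion is the following well-known bound.

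\begin{lemma}\label{lem:count}
For every $w$ there is an $A\geq1$ such that, for all $k\geq1$, there are at
most $A^k$ isomorphism types of $k$-vertex graphs of tree-width less than $w$.
\end{lemma}

\begin{proof}
A bag that introduces no new vertex is contained in its parent, so we may
delete it and pass its children to that parent. We may thus assume that there
are at most $k$ bags. They form a rooted tree, which has at most $4^k$ possible
shapes, since a shape is determined by the up and down moves of a depth-first
traversal.

Number the vertices within each bag. At each node of the tree, record the
numbered graph that $S$ induces on the bag and, for each vertex that also lies
in the parent, its number there. The number $R$ of possible records depends
only on $w$. From any occurrence of a vertex, the records lead through
successive parents to the first bag containing it, so they tell us which
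occurrences are the same vertex. Hence the tree and its records determine $S$
up to isomorphism, and $A=4R$ works.
\end{proof}

\section{Proof of the probabilistic lemma}\label{sec:proof}

We derive Theorem~\ref{thm:main} from the next statement, which contains
\cite[Lemma~4.1]{KSW}. Since $\alpha=m_2(\cH,\cL)$ is rational, we may fix a
positive integer $q$ such that every value of $\lambda$ is a multiple of $1/q$.

\begin{lemma}\label{lem:prob}
For every strictly balanced pair $(\cH,\cL)$ there is a $c>0$ with the following
property. If $p\leq cn^{-1/\alpha}$, then with probability at least
$1-n^{-1/q}$, all linked subgraphs $G$ of $G_{n,p}$ have $m(G)\leq\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\cH_1,\dots,\cH_r)$ be as in Conjecture~\ref{conj:KK}. Form $\cL$ by taking
from each member of $\cH_2$ a minimal subgraph that maximizes $d_2$ among its
subgraphs with at least three vertices. Form $\cH$ from $\cH_1$ in the same way,
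using $d_2(\cdot,\cH_2)$. Then $m_2(\cL)=m_2(\cH_2)$. By \eqref{eq:compare} and the
sentence following it, the pair $(\cH,\cL)$ is strictly balanced and
$m_2(\cH,\cL)=m_2(\cH_1,\cH_2)$. Note that single graphs are replaced by single
graphs.

Suppose that this pair satisfies \eqref{eq:D}. If $G_{n,p}$ is Ramsey for
$(\cH_1,\dots,\cH_r)$, then it is Ramsey for $(\cH,\cL)$, and so it contains a
minimal Ramsey graph $G$ for $(\cH,\cL)$. This $G$ is linked by
Lemma~\ref{lem:linked}, and $m(G)>\alpha$ by \eqref{eq:D}. By
Lemma~\ref{lem:prob}, this has probability at most $n^{-1/q}$ when
$p\leq cn^{-1/\alpha}$, which gives the $0$-statement.

Conversely, suppose that $G$ is Ramsey for a strictly balanced pair $(\cH,\cL)$
and that $m(G)\leq\alpha$. Fix any $c>0$, let $p=cn^{-1/\alpha}$, and let $Z$
count the copies of $G$ in $G_{n,p}$. Every $J\subseteq G$ has
$n^{v_J}p^{e_J}\geq c^{e_J}$. Sorting pairs of copies by their intersection
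therefore gives
\[
  \frac{\E[Z^2]}{\E[Z]^2}\leq
  1+O\Bigl(\sum_{J\subseteq G,\ e_J\geq1}n^{-v_J}p^{-e_J}\Bigr)=O(1).
\]
So $\Pr(Z>0)\geq\E[Z]^2/\E[Z^2]$ is bounded away from zero, and the
$0$-statement fails for $(\cH,\cL)$.
\end{proof}

\begin{remark}
The definition of strict balance in \cite{KSW} also compares each $H\in\cH$ with
its subgraph $K_2$. This changes nothing when $m_2(\cH)>m_2(\cL)$, but it leaves
out the pairs with $m_2(\cH)=m_2(\cL)$, for which \cite{KSW} quotes the
$0$-statement from \cite{KS}. Theorem~\ref{thm:main} is the same under either
convention, because those pairs always satisfy \eqref{eq:D}. Indeed, the
deterministic lemma of \cite[Section~2]{KS} gives $m(G)>m_2(\cF)$ whenever $\cF$
is a family with $m_2(\cF)>1$ and $G$ is Ramsey for $(\cF,\cF)$, and we may take
$\cF=\cH\cup\cL$. We use this fact nowhere else.
\end{remark}

From now on, fix a strictly balanced pair $(\cH,\cL)$. Lemma~\ref{lem:prob} rests
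on a structural statement in which neither $n$ nor $p$ appears.

\begin{lemma}\label{lem:witness}
There is a constant $w=w(\cH,\cL)$ such that every linked graph $G$ with
$m(G)>\alpha$ has a subgraph $S$ of tree-width less than $w$ with
$\lambda(S)<0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Take $w$ from Lemma~\ref{lem:witness} and $A$ from Lemma~\ref{lem:count}, and let
$c\coloneqq1/(2A)$. A $k$-vertex graph $S$ with $\lambda(S)<0$ has
$\lambda(S)\leq-1/q$ and $e_S>k$. It thus has a copy in $G_{n,p}$ with
probability at most $n^kp^{e_S}\leq c^{e_S}n^{\lambda(S)}\leq c^kn^{-1/q}$. Hence
the probability that $G_{n,p}$ contains a graph of tree-width less than $w$
with $\lambda<0$ is at most
\[
  \sum_{k\geq1}A^kc^kn^{-1/q}=n^{-1/q}.\qedhere
\]
\end{proof}

\subsection{Two explorations and the proof of Lemma \ref{lem:witness}}

Let $M\coloneqq\max\{v_L+e_Lv_H:H\in\cH,\ L\in\cL\}$. A single step of the
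exploration is supplied by the next lemma, which we prove in
Section~\ref{sec:step}.

\begin{lemma}\label{lem:step}
Let $G$ be linked and let $U\subsetneq G$ have at least one edge. Then there is a
subgraph $P\subseteq G$ with $P\not\subseteq U$ and $v_P\leq M$ such that
$\lambda(U\cup P)\leq\lambda(U)$, with equality only if $P\cap U\cong K_2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Starting from any subgraph with an edge and applying Lemma~\ref{lem:step}
repeatedly, we arrive at $G$ without ever increasing $\lambda$. As $m(G)>\alpha$,
we can start from a subgraph with $\lambda<0$. Therefore $\lambda(G)<0$.

Now start again from a single edge $P_0$. Let $P_1,P_2,\dots$ be the successive
graphs given by Lemma~\ref{lem:step}, and put $G_i\coloneqq P_0\cup\dots\cup P_i$.
Since $\lambda(G)<0$, there is a first $t$ with $\lambda(G_t)<0$. Let
$S\coloneqq G_t$.

Call a step $i\in\{1,\dots,t\}$ \emph{degenerate} if
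$\lambda(G_i)<\lambda(G_{i-1})$. The values $\lambda(G_{i-1})$ at the degenerate
steps are distinct multiples of $1/q$ in $[0,2)$, so there are at most $2q$ such
steps. Let $X$ be the union of the sets $V(P_i)$ over all degenerate steps, and
define
\[
  B_i\coloneqq V(P_i)\cup X\qquad(0\leq i\leq t).
\]
These bags cover the vertices and edges of $S$ and have size at most
$w\coloneqq(2q+1)M$. It remains to find their parents. If step $i$ is degenerate,
then $B_i=X\subseteq B_0$. Otherwise, $P_i\cap G_{i-1}$ is a single edge $xy$. This
edge belongs to some $P_j$ with $j<i$, and so
\[
  B_i\cap(B_0\cup\dots\cup B_{i-1})=X\cup\{x,y\}\subseteq B_j.
\]
Thus $S$ has tree-width less than $w$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}\label{sec:step}

If some $\cH$-copy $H$ overlaps $U$, take $P\coloneqq H$. As $H\cap U$ is a proper
subgraph of $H$ with an edge, Lemma~\ref{lem:numerical}\ref{it:H} gives
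\begin{equation}\label{eq:H-step}
  \lambda(U\cup H)-\lambda(U)=\lambda(H)-\lambda(H\cap U)\leq0,
\end{equation}
with equality only if $H\cap U\cong K_2$.

Suppose now that no $\cH$-copy overlaps $U$. Since $G$ is linked, some $\cL$-copy
$L$ does. For each edge of $L$ outside $U$, choose any $\cH$-copy containing it,
and let $P$ be the union of $L$ and the chosen copies. Then $P\not\subseteq U$ and
$v_P\leq M$. No chosen copy shares an edge with $U$, as it would then overlap
$U$.

Declare two chosen copies adjacent if they share an edge, and let
$C_1,\dots,C_s$ be the unions of the copies in the resulting connected
components. The edge sets of $U,C_1,\dots,C_s$ partition that of $U\cup P$.
Consequently, the graphs
\[
  J\coloneqq U\cap L\qquad\text{and}\qquad J_i\coloneqq C_i\cap L\quad(1\leq i\leq s)
\]
partition the edges of $L$. Each of them has an edge, so each is a proper
subgraph of $L$.

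We can build $C_i$ from one $\cH$-copy by repeatedly adding an $\cH$-copy that
overlaps the graph built so far. By the computation in \eqref{eq:H-step}, this
never increases $\lambda$. Writing $b\coloneqq m_2(L)\geq\beta$, we deduce from the
two parts of Lemma~\ref{lem:numerical} that
\begin{equation}\label{eq:cluster}
  \lambda(C_i)\leq2-\frac1\beta\leq2-\frac1b\leq v_{J_i}-\frac{e_{J_i}}{b}.
\end{equation}
Every vertex of $P$ lies in $L$ or in one of the sets $V(C_i)\setminus V(L)$, so
\begin{equation}\label{eq:vertices}
  v_{U\cup P}-v_U\leq v_L-v_J+\sum_{i=1}^s(v_{C_i}-v_{J_i}).
\end{equation}
Since $e_{U\cup P}-e_U=\sum_ie_{C_i}$, applying \eqref{eq:vertices},
\eqref{eq:cluster}, and Lemma~\ref{lem:numerical}\ref{it:L} in turn yields
\begin{align*}
  \lambda(U\cup P)-\lambda(U)
  &\leq v_L-v_J+\sum_{i=1}^s\bigl(\lambda(C_i)-v_{J_i}\bigr)\\
  &\leq v_L-v_J-\sum_{i=1}^s\frac{e_{J_i}}{b}
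  =\lambda_b(L)-\lambda_b(J)\leq0.
\end{align*}
Finally, suppose that equality holds throughout. Equality in
\eqref{eq:vertices} means that no vertex of $P$ outside $L$ lies in $U$, so
$P\cap U=J$. Equality in the last step forces $J\cong K_2$. This proves
Lemma~\ref{lem:step}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
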